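\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\es}{\mathsf e}
\newcommand{\fS}{\varphi_{\mathcal S}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Self-propulsion with large thrust]{Steady Self-Propelled Motion with Navier-Slip Boundary Conditions and Large Thrust}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a rigid body that propels itself steadily through a three-dimensional Navier--Stokes fluid by means of nonhomogeneous Navier-slip conditions. Weak solutions were known to exist when the flux and the normal component of the thrust are small. We remove both restrictions for configurations with two planes of symmetry or an axis of symmetry, provided that the friction coefficient is at least twice the largest concave curvature of the body. For convex bodies this condition always holds. The estimate behind the result uses no symmetry. It also gives force-free translational motions of bodies of arbitrary shape, and it solves the slip version of Leray's flux problem in bounded three-dimensional domains under the same curvature condition. For general bodies and arbitrary friction, we require smallness of the normal thrust only in $L^2$, and we allow in addition a flux-free part that grows with the friction coefficient. Finally, we show that the Leray--Hopf inequality can fail even at zero flux.
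\end{abstract}

\tableofcontents

\section{Introduction}

A body is self-propelled when it moves through a fluid with no external force or torque acting on it. It may push the fluid along its surface, as ciliates do, or draw fluid in and expel it, as a jet does. Both mechanisms are described by a thrust velocity $v_*$ on the surface. In a steady regime one has to find the flow together with the translational and angular velocities of the body.

For Dirichlet conditions, the existence theory begins with Galdi \cite{Ga99}. Ne\v casov\'a, Roy and Silvestre \cite{NRS2} recently obtained weak solutions assuming only that the flux $\Phi$ of $v_*$ is small. The same authors introduced the Navier-slip problem in \cite{NRS1}. Their existence result \cite[Theorem 3.1]{NRS1} requires that $\Rey|\Phi|$ be small and also that the flux-free part of $\Rey\,v_*\cdot n$ be small in $H^{1/2}$. In \cite[Remark 4.2]{NRS1} they leave open the construction of an extension of Leray--Hopf type, which would remove the second condition.

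Large normal data are a difficulty for slip conditions even when the boundary is at rest. Planar results are available in exterior domains \cite{Ko} and in bounded ones. In particular, Galdi and Yamamoto \cite{GY} proved existence for arbitrary fluxes in bounded planar domains when the friction coefficient dominates twice the curvature. They follow the method by which Korobkov, Pileckas and Russo \cite{KPR} solved Leray's Dirichlet problem for planar and axisymmetric flows. Their proof uses the constancy of the head pressure of a limiting Euler flow on each boundary component. As they point out, this property fails in three dimensions, so that their argument does not apply there even at zero flux.

Our main contribution is a three-dimensional a priori estimate, under the curvature condition of \cite{GY}, with no restriction on the size of the data. It gives steady self-propelled motions for every Reynolds number, flux and normal thrust when the configuration has two planes of symmetry or an axis of symmetry (Theorem \ref{T1}). It also extends the planar theorem of \cite{GY} to three dimensions (Theorem \ref{T3}). For freely rotating bodies without symmetry we weaken the hypotheses of \cite{NRS1} but do not eliminate them (Theorem \ref{T2}). We also prove that the extension sought in \cite{NRS1} does not exist in general (Theorem \ref{T4}).

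The estimate comes from a test function that depends on the solution. If $U$ is the velocity relative to the body, let $m>0$ solve $\nabla\cdot(\nabla m+mU)=0$ with no-flux boundary conditions. Then $\psi=mU+\nabla m$ is solenoidal and tangent to the boundary, whatever the normal component of $U$. Testing with $\psi$ cancels the convective term exactly and leaves $\int m|\curl U|^2$. Moreover, $m$ and $\log m$ have $H^1$ bounds that depend only on the data, and not on the size of $U$.

Two ingredients of this argument come from earlier work. The existence of $m$, and logarithmic estimates for such equations, belong to the theory of noncoercive convection--diffusion problems; see Droniou \cite{Dr} and Droniou and V\'azquez \cite{DV}. The equation for $m$ is adjoint to the equation for the head pressure, and a duality of this kind was used by Frehse and R\r u\v zi\v cka \cite{FR} in regularity theory. To our knowledge, its use for the flux problem is new.

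Sections \ref{S2} and \ref{S3} contain the model and the statements. The a priori estimate is proved in Section \ref{S4} and applied to self-propulsion in Section \ref{S5}. Section \ref{S6} treats general bodies, and Section \ref{S7} contains the counterexamples.

\section{Description of the model}\label{S2}

The body $\B$ is the closure of a bounded domain of $\R^3$ with connected boundary $\Gamma$ of class $C^{2,1}$. It has mass $m_\B$ and inertia tensor $J_0$, and its centre of mass is the origin. The fluid fills $\Omega=\R^3\setminus\B$, and the unit normal $n$ points out of the fluid. With $u_\tau=u-(u\cdot n)n$, we write
\[
h=v_*\cdot n,\qquad g=[v_*]_\tau,\qquad \Phi=\int_\Gamma h .
\]
Let $\D(v)$ be the symmetric part of $\nabla v$, and let $\mathbb T(v,p)=2\D(v)-p\mathbb I$. Given a Reynolds number $\Rey>0$ and a friction coefficient $\alpha>0$, the problem posed in \cite{NRS1} is to find $v$, $p$ and $V=\xi+\omega\times x$ such that
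\begin{equation}\label{NS}
\left\{\begin{aligned}
&-\nabla\cdot\mathbb T(v,p)+\Rey\,[(v-V)\cdot\nabla v+\omega\times v]=0,\quad \nabla\cdot v=0&&\text{in }\Omega,\\
&(v-V)\cdot n=h,\qquad 2[\D(v)n]_\tau+\alpha[v-V]_\tau=\alpha g&&\text{on }\Gamma,\\
&v(x)\to0&&\text{as }|x|\to\infty,\\
&\Rey\,m_\B\,\omega\times\xi=-\int_\Gamma(\mathbb T(v,p)n-\Rey\,hv),\\
&\Rey\,\omega\times J_0\omega=-\int_\Gamma x\times(\mathbb T(v,p)n-\Rey\,hv).
\end{aligned}\right.
\end{equation}
The last two equations are the balances of force and torque.

\section{Main results}\label{S3}

\subsection{Notation}
The norms of $L^q(\mathcal O)$ and $H^s(\mathcal O)$ are $\|\cdot\|_{q,\mathcal O}$ and $\|\cdot\|_{s,2,\mathcal O}$. We omit $\mathcal O$ when it is the fluid domain. We use cylindrical coordinates $(r,\theta,x_3)$ and put $e=\es_3\times x=r\es_\theta$. A field $u$ is invariant under an orthogonal map $O$ if $u(Ox)=Ou(x)$.

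Let $S=\nabla_\tau n$ be the shape operator of the boundary of the fluid, and let
\[
\kappa=\max\{S(x)t\cdot t \mid x\in\Gamma,\ t\cdot n(x)=0,\ |t|=1\}.
\]
Thus $\kappa\le0$ outside a convex body, and $\kappa=1$ inside the unit ball.

Let $\mathcal R$ be the space of rigid velocity fields. The space $\mathcal C$ of test pairs consists of those $(\varphi,\fS)\in H^1(\Omega)^3\times\mathcal R$ for which $\varphi$ is solenoidal, has bounded support, and satisfies $(\varphi-\fS)\cdot n=0$ on $\Gamma$. We write $\fS=\xi_\varphi+\omega_\varphi\times x$ and set
\[
\|(\varphi,\fS)\|_{\mathcal C}^2=2\|\D(\varphi)\|_2^2+\alpha\|\varphi-\fS\|_{2,\Gamma}^2 .
\]

\begin{definition}
A pair $(v,V)$ is a \emph{weak solution} of \eqref{NS} if $v\in L^6(\Omega)^3$, $\nabla v\in L^2(\Omega)^{3\times3}$, $\nabla\cdot v=0$, $V\in\mathcal R$, $(v-V)\cdot n=h$ on $\Gamma$, and, for all $(\varphi,\fS)\in\mathcal C$,
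\begin{multline}\label{weak}
2\int_\Omega\D(v):\D(\varphi)+\int_\Gamma\big[\alpha(v-V-g)+\Rey\,hv\big]\cdot(\varphi-\fS)-\Rey\int_\Omega[(v-V)\cdot\nabla\varphi]\cdot v\\
+\Rey\int_\Omega(\omega\times v)\cdot\varphi-\Rey\big[m_\B(\xi\times\omega)\cdot\xi_\varphi+(J_0\omega\times\omega)\cdot\omega_\varphi\big]=0 .
\end{multline}
It is a \emph{translational solution} if $\omega=0$ and \eqref{weak} is required only for test pairs with $\omega_\varphi=0$.
\end{definition}

By Hardy's inequality, our weak solutions are weak solutions in the sense of \cite{NRS1}. A translational solution satisfies all of \eqref{NS} except the torque balance. It describes a force-free swimmer whose orientation is held fixed.

\subsection{Main results}

\begin{theorem}\label{T1}
Let $\alpha>0$ satisfy $\alpha\ge2\kappa$. Let $\Rey>0$, $h\in H^{1/2}(\Gamma)$ and $g\in L^2(\Gamma)^3$ be arbitrary.
\begin{enumerate}
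\item[(a)] Suppose that $\B$ and $v_*$ are invariant under the reflections in two different planes. Then \eqref{NS} has a weak solution with $\omega=0$ and with $\xi$ parallel to both planes.
\item[(b)] Suppose that $\B$, $J_0$ and $v_*$ are invariant under rotations about the $x_3$-axis, and that $|g\cdot\es_\theta|\le\omega_*r$ for some $\omega_*<\infty$. Then \eqref{NS} has a weak solution with $\xi$ and $\omega$ parallel to $\es_3$ and $|\omega|\le\omega_*$.
\item[(c)] With no symmetry assumption, there is a translational solution.
\end{enumerate}
\end{theorem}

For a convex body the theorem applies to every $\alpha>0$. In (b), a finite $\omega_*$ exists whenever $g$ is Lipschitz. The next result needs neither symmetry nor a curvature condition.

\begin{theorem}\label{T2}
Let $\alpha>0$ and $g\in L^2(\Gamma)^3$. There is $c>0$, depending only on $\B$ and $\min\{\alpha,1\}$, with the following property. If $h=h_1+h_2$, where $h_1,h_2\in H^{1/2}(\Gamma)$, $\int_\Gamma h_2=0$ and
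\begin{equation}\label{small}
\Rey\,\|h_1\|_{2,\Gamma}\le c,\qquad \Rey\,\|h_2\|_{1/2,2,\Gamma}\le c\log(2+\alpha),
\end{equation}
then \eqref{NS} has a weak solution. With $L=\|h_1\|_{1/2,2,\Gamma}+\|h_2\|_{1/2,2,\Gamma}$, it satisfies
\[
\|\nabla v\|_2+|\xi|+|\omega|\le C(\B,\alpha)\,(L+\Rey\,L^2+\|g\|_{2,\Gamma}).
\]
\end{theorem}

\begin{remark}\rm
The hypotheses of \cite[Theorem 3.1]{NRS1} amount to smallness of $\Rey\|h\|_{1/2,2,\Gamma}$. Taking $h_2=0$ replaces this norm by the scale-invariant $L^2$ norm. Taking $h_1$ constant shows that, if $\Rey|\Phi|$ is small, every thrust is admissible once $\alpha$ is large enough. This is the slip counterpart of \cite{NRS2}.
\end{remark}

In a bounded domain $M$, with $\Gamma=\partial M$, we consider
\begin{equation}\label{bdd}
-\nabla\cdot\mathbb T(v,p)+\Rey\,v\cdot\nabla v=f,\ \ \nabla\cdot v=0\ \text{ in }M,\qquad v\cdot n=h,\ \ 2[\D(v)n]_\tau+\alpha v_\tau=\alpha g\ \text{ on }\Gamma .
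\end{equation}
Weak solutions are defined by testing with solenoidal $H^1$ fields tangent to $\Gamma$.

\begin{theorem}\label{T3}
Let $M\subset\R^3$ be a bounded $C^{2,1}$ domain with any number of boundary components, and let $\alpha\ge2\kappa$. For all $\Rey>0$, $f\in(H^1(M)^3)'$, $g\in L^2(\Gamma)^3$ and $h\in H^{1/2}(\Gamma)$ with $\int_\Gamma h=0$, problem \eqref{bdd} has a weak solution. The weak solutions are bounded in $H^1(M)$ when the data vary in a compact set.
\end{theorem}

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] There are a smooth body of revolution, a smooth axisymmetric $h$ with $\Phi=0$, and a pair $(u,0)\in\mathcal C$ such that $\int_\Omega(\curl u\times u)\cdot a$ has the same nonzero value for all solenoidal $a\in H^1(\Omega)^3$ with $a\cdot n=h$. Hence, for small $\varepsilon>0$, no such $a$ satisfies the Leray--Hopf inequality
\[
\Big|\int_\Omega\big(\curl\varphi\times(\varphi-\fS)\big)\cdot a\Big|\le\varepsilon\|(\varphi,\fS)\|_{\mathcal C}^2\qquad\text{for all }(\varphi,\fS)\in\mathcal C .
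\]
\item[(ii)] Let $M$ be the unit ball, $\Rey=1$, $f=0$, $g=0$, and let $\alpha>0$ be small. The weak solutions of \eqref{bdd} with $h=3s\alpha(3x_3^2-1)$, $0\le s\le1$, form an unbounded subset of $H^1(M)^3$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
We do not prove that \eqref{NS} is solvable for all bodies and all data. Large data remain open for freely rotating bodies without symmetry, because the Coriolis force would add to the identity \eqref{key} below a term $2\int(\omega\times U)\cdot\nabla m$, which has no sign. They also remain open for $\alpha<2\kappa$. In that range Theorem \ref{T4}(ii) and Remark \ref{hamel} rule out a general a priori bound in bounded domains, but they do not rule out existence.
\end{remark}

Multiplying $v$, $p$, $V$, $v_*$ and $f$ by $\Rey$ reduces every statement to the case $\Rey=1$, which we assume from now on.

\section{A weighted estimate in bounded domains}\label{S4}

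Throughout this section $\alpha>0$ and $\alpha\ge2\kappa$, so that $A=\alpha-2S$ is nonnegative on tangent vectors of $\Gamma$.

\subsection{Functional setting}
We treat two situations together. In each we specify a domain $M$ with $\partial M=\Gamma\cup\Sigma$, subdomains $D\subset D'$, and a probability measure $\mu$. We write $\langle\phi\rangle=\int\phi\,d\mu$.

(B) $M$ is a fixed bounded $C^{2,1}$ domain, possibly periodic in one direction. Here $\Sigma=\emptyset$, $D=D'=M$, and $\mu$ is the normalized volume.

(E) Fix $\rho$ with $\B\subset B_\rho=\{|x|<\rho\}$, and put $D=\Omega\cap B_\rho$ and $D'=\Omega\cap B_{2\rho}$. Let $Q_1$ be the torus $(\R/2\mathbb Z)^3$ or the periodic cylinder $\{r<1\}\times(\R/2\mathbb Z)$. On the torus, let $\mu_1$ be a smooth probability density vanishing on $B_{1/2}$. On the cylinder, let $\mu_1$ be the normalized area of $\partial Q_1$. For $R\ge8\rho$, let $Q_R$ and $\mu$ be the dilates of $Q_1$ and $\mu_1$ by the factor $R$, and set $M=Q_R\setminus\B$ and $\Sigma=\partial Q_R$.

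All constants in this section are independent of $R$. In both situations
\begin{equation}\label{sob}
\|\phi-\langle\phi\rangle\|_6\le C_0\|\nabla\phi\|_2\qquad(\phi\in H^1(M)).
\end{equation}
In (E) this follows by extending $\phi$ into $\B$ with control of the gradient and rescaling to $Q_1$. Define
\begin{gather*}
X=\{u\in H^1(M)^3\mid\nabla\cdot u=0,\ u\cdot n=0\text{ on }\partial M\},\\
\A(U,\psi)=\int_M\curl U\cdot\curl\psi+\int_\Gamma AU_\tau\cdot\psi_\tau,\qquad \|u\|_X^2=\A(u,u).
\end{gather*}

\begin{lemma}\label{Lkorn}
Let $U\in H^1(M)^3$ and $\psi\in X$. If $U\cdot n=h$ on $\Gamma$ and $U\cdot n$ is constant on $\Sigma$, then
\begin{equation}\label{green}
\A(U,\psi)+2\langle\nabla_\tau h,\psi\rangle_\Gamma=2\int_M\D(U):\D(\psi)+\alpha\int_\Gamma U\cdot\psi+2\int_\Sigma SU_\tau\cdot\psi ,
\end{equation}
where $\langle\cdot,\cdot\rangle_\Gamma$ is the pairing of $H^{-1/2}(\Gamma)$ with $H^{1/2}(\Gamma)$. Moreover,
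\begin{equation}\label{korn}
\|\nabla u\|_2+\|u-\langle u\rangle\|_6+|\langle u\rangle|\le C\|u\|_X\qquad(u\in X).
\end{equation}
\end{lemma}

\begin{proof}
Put $I=\partial_iU_j\,\partial_j\psi_i$. Pointwise,
\[
\nabla U:\nabla\psi=\curl U\cdot\curl\psi+I,\qquad 2\D(U):\D(\psi)=\curl U\cdot\curl\psi+2I .
\]
For smooth $U$, integration by parts gives
\[
\int_MI=\int_{\partial M}(\psi\cdot\nabla U)\cdot n=\langle\nabla_\tau(U\cdot n),\psi\rangle_{\partial M}-\int_{\partial M}SU_\tau\cdot\psi .
\]
The equality of the outer terms extends to $U\in H^1$ by density, and \eqref{green} follows.

Now take $U=\psi=u$. Since $S\ge0$ on $\Sigma$, we get $\alpha\|u\|_{2,\Gamma}^2\le\|u\|_X^2$ and $\|\nabla u\|_2^2\le\|\curl u\|_2^2+C\|u\|_{2,\Gamma}^2$. Since $A\ge0$, we also have $\|\curl u\|_2\le\|u\|_X$. This bounds $\nabla u$, and \eqref{sob} bounds $u-\langle u\rangle$. The trace inequality in $D$ then bounds $\langle u\rangle$.
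\end{proof}

Let $a\in H^1(M)^3$, not necessarily solenoidal, satisfy
\begin{equation}\label{Lam}
\|a\|_2+\|a\|_6+\|\nabla a\|_2\le\Lambda ,
\end{equation}
and let $F\in(H^1(D)^3)'$. We look for $U=a+u$, with $u\in X$, such that
\begin{equation}\label{P}
\A(U,\psi)+\int_M(\curl U\times U)\cdot\psi=F(\psi)\qquad\text{for all }\psi\in X .
\end{equation}
The functional that corresponds to the Navier conditions is
\begin{equation}\label{F}
F(\psi)=\alpha\int_\Gamma g\cdot\psi-2\langle\nabla_\tau h,\psi\rangle_\Gamma .
\end{equation}
Indeed, if $a\cdot n=h$ on $\Gamma$ and $a\cdot n$ is constant on $\Sigma$, then \eqref{green} turns \eqref{P} into
\begin{equation}\label{P2}
2\int_M\D(U):\D(\psi)+\alpha\int_\Gamma(U-g)\cdot\psi+2\int_\Sigma SU_\tau\cdot\psi+\int_M(U\cdot\nabla U)\cdot\psi=0 .
\end{equation}

\subsection{Construction of the weight}

\begin{lemma}\label{Lweight}
Assume \eqref{Lam}. Let $u\in X$, $U=a+u$ and $N=1+\|u\|_X$. There is $m\in H^2(M)$, positive almost everywhere, such that $\psi=mU+\nabla m$ belongs to $X$ and
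\begin{gather}
\|\log m\|_6\le C_0\Lambda,\qquad \|m\|_{1,2,D'}\le C,\label{m1}\\
\|\psi\|_{2,D}\le CN,\qquad\|\psi\|_{1,2,D}\le CN^2.\label{m2}
\end{gather}
The constant $C$ depends on $\Lambda$ but not on $u$.
\end{lemma}

\begin{proof}
\emph{Existence and regularity.} Consider
\begin{equation}\label{FP}
\int_M(\nabla m+mU)\cdot\nabla\phi=0\qquad\text{for all }\phi\in H^1(M).
\end{equation}
The associated operator from $H^1$ to $(H^1)'$ is a compact perturbation of the Neumann Laplacian, so it has index zero. Its range annihilates the constants. Hence there is a solution $m$ with $m^+\not\equiv0$.

By regularity for the Neumann problem, $mU\in L^q$ implies $\nabla m\in L^q$, and $mU\in H^1$ implies $m\in H^2$. Starting from $m,U\in L^6$, we obtain successively $m\in W^{1,3}$, $m\in W^{1,5}$ and $m\in H^2$. Thus $\psi\in H^1$, and \eqref{FP} says that $\psi\in X$.

\emph{Bounds independent of $u$.} If $\beta$ is Lipschitz, then $m\nabla\beta(m)$ is the gradient of an $H^1$ function, and so it is orthogonal to $u$. Therefore
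\begin{equation}\label{ren}
\int_M(\nabla m+ma)\cdot\nabla\beta(m)=0 .
\end{equation}
The choice $\beta(t)=(t^++\varepsilon)^{-1}$ gives $\|\nabla\log(m^++\varepsilon)\|_2\le\Lambda$. If $\{m\le0\}$ had positive measure, Poincar\'e's inequality would bound $\log(1+m^+/\varepsilon)$ in $L^2$ as $\varepsilon\to0$, contrary to $m^+\not\equiv0$. So $m>0$ almost everywhere.

The functions $\log(m+\varepsilon)$ are uniformly bounded on a set of positive measure. Letting $\varepsilon\to0$, we get $\log m\in H^1$ and $\|\nabla\log m\|_2\le\Lambda$. We multiply $m$ by a positive constant so that $\langle\log m\rangle=0$. Then \eqref{sob} gives the first bound in \eqref{m1}.

For $K>1$, the set $E=\{m>K\}$ satisfies $|E|^{1/6}\le C_0\Lambda/\log K$. Fix $K$, independently of $u$, so large that $|E|\le|D|/2$ and $3C_0\Lambda|E|^{1/6}\le1/2$. The function $w=(m-K)^+$ vanishes on at least half of $M$, so \eqref{sob} implies $\|w\|_6\le3C_0\|\nabla m\|_2$. Taking $\beta(t)=t$ in \eqref{ren}, we find
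\[
\|\nabla m\|_2\le\|ma\|_2\le K\|a\|_2+\|w\|_6\|a\|_6|E|^{1/6}\le K\Lambda+\tfrac12\|\nabla m\|_2 .
\]
Since $0<m\le K+w$, the second bound in \eqref{m1} follows.

\emph{Bounds for $\psi$.} By \eqref{korn}, $\|U\|_{1,2,D'}\le CN$. Together with \eqref{m1}, this gives the first bound in \eqref{m2}.

In (B) let $\chi=1$. In (E) let $\chi\in C_0^\infty(B_{2\rho})$ equal $1$ on $B_\rho$. The function $\tilde m=\chi m$ satisfies
\[
\Delta\tilde m=-\nabla\cdot(\tilde mU)+mU\cdot\nabla\chi+2\nabla\chi\cdot\nabla m+m\Delta\chi\ \text{ in }D',\qquad\partial_n\tilde m=-\tilde mU\cdot n\ \text{ on }\partial D'.
\]
With all norms taken on $D'$, elliptic regularity gives $\|\tilde m\|_{2,2}\le C(\|\tilde mU\|_{1,2}+N)$. The inequalities of Agmon and Gagliardo--Nirenberg, with \eqref{m1}, give
\[
\|\tilde mU\|_{1,2}\le C(\|\tilde m\|_\infty+\|\nabla\tilde m\|_3)\|U\|_{1,2}\le C\|\tilde m\|_{2,2}^{1/2}N .
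\]
Hence both $\|\tilde m\|_{2,2}$ and $\|\tilde mU\|_{1,2}$ are at most $CN^2$.
\end{proof}

\subsection{The a priori estimate}

\begin{lemma}\label{Lmain}
Let $\Lambda>0$, and let $\mathcal K$ be a compact subset of $(H^1(D)^3)'$. There is a constant $C$ such that $\|u\|_X\le C$ for every solution $U=a+u$ of \eqref{P} for which $a$ satisfies \eqref{Lam} and $F\in\mathcal K$.
\end{lemma}

\begin{proof}
Put $\zeta=\curl U$ and $N=1+\|u\|_X$, and let $m$ and $\psi$ be given by Lemma \ref{Lweight}. Since $\curl\psi=m\zeta+\nabla m\times U$, we have pointwise
\[
\zeta\cdot\curl\psi+(\zeta\times U)\cdot\psi=m|\zeta|^2+\nabla m\cdot(U\times\zeta)+\nabla m\cdot(\zeta\times U)=m|\zeta|^2 .
\]
Testing \eqref{P} with $\psi$ therefore gives
\begin{equation}\label{key}
\int_Mm|\zeta|^2+\int_\Gamma m\,AU_\tau\cdot U_\tau=F(\psi)-\int_\Gamma AU_\tau\cdot\nabla_\tau m .
\end{equation}
The second term on the left is nonnegative. Since $A$ is Lipschitz, the last term is bounded by $C\|U\|_{1/2,2,\Gamma}\|m\|_{1/2,2,\Gamma}\le CN$.

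The space $L^2(D)$ is dense in $(H^1(D))'$, and $\mathcal K$ is compact. So for every $\varepsilon>0$ we can write $F=F_0+F_1$, with $\|F_0\|_{2,D}\le C_\varepsilon$ and with $F_1$ of norm at most $\varepsilon$. By \eqref{m2},
\begin{equation}\label{vort}
\int_Mm|\zeta|^2\le C\varepsilon N^2+C_\varepsilon N .
\end{equation}

Next we test \eqref{P} with $u$. As $(\zeta\times U)\cdot u=-(\zeta\times U)\cdot a$, we obtain
\[
\|u\|_X^2\le CN+\int_M|\zeta||U||a| .
\]
By \eqref{korn} and \eqref{Lam}, $U$ is the sum of a field of $L^6$ norm at most $CN$ and a constant of size at most $CN$. Thus, for every measurable $E\subset M$,
\[
\big\||U||a|\big\|_{2,E}\le CN(\|a\|_{3,E}+\|a\|_{2,E})\le CN\min\{1,|E|^{1/6}+|E|^{1/3}\}.
\]
Take $E=\{m<\eta\}$ with $0<\eta<1$. By \eqref{m1}, $|E|^{1/6}\le C_0\Lambda/|\log\eta|$. Since $\|\zeta\|_2\le CN$, we can fix $\eta$, independently of $u$, so that $\int_E|\zeta||U||a|\le N^2/4$. On $M\setminus E$ we use \eqref{vort}, and we arrive at
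\[
(N-1)^2\le CN+\tfrac14N^2+C\eta^{-1/2}N\,(\varepsilon N^2+C_\varepsilon N)^{1/2}.
\]
Choose $\varepsilon$ with $C(\varepsilon/\eta)^{1/2}\le1/4$. Then $(N-1)^2\le\frac12N^2+CN^{3/2}$, which bounds $N$.
\end{proof}

\begin{lemma}\label{Lex}
Problem \eqref{P} has a solution. If $M$, $a$ and $F$ are invariant under a compact group $G$ of isometries, it has an invariant solution. If moreover $F=F_t$ is invariant and depends continuously on $t\in[t_0,t_1]$, there is a connected set of pairs $(t,U)$, with $U$ an invariant solution, that meets both $\{t=t_0\}$ and $\{t=t_1\}$.
\end{lemma}

\begin{proof}
By averaging over $G$, an invariant $U$ solves \eqref{P} as soon as it does so for invariant $\psi$. We may therefore work in the invariant subspace of $X$. The map $u\mapsto\curl U\times U$ is continuous and bounded from $X$ into $L^{3/2}$, and $L^{3/2}$ embeds compactly in $X'$. So \eqref{P} has the form $u=T(u)$ with $T$ compact.

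Replace $(a,F)$ by $(sa,sF)$, with $0\le s\le1$. Lemma \ref{Lmain} bounds all solutions along this homotopy. At $s=0$, multiply the nonlinear term by a second parameter in $[0,1]$. Testing with $u$ shows that $u=0$ is then the only solution. Hence $I-T$ has degree one on a large ball. Existence follows, and the connected set is given by the continuation theorem of Leray and Schauder \cite{LS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A bounded domain has $\kappa>0$, so $\alpha>0$. Since $\int_\Gamma h=0$, there is a solenoidal $a$ with trace $hn$ and $\|a\|_{1,2}\le C\|h\|_{1/2,2,\Gamma}$. Add $f$ to the functional \eqref{F}. By \eqref{P2}, problem \eqref{P} is then the weak form of \eqref{bdd}. Now apply Lemmas \ref{Lmain} and \ref{Lex} in situation (B).
\end{proof}

\section{Steady self-propelled motion for arbitrary thrust}\label{S5}

We prove Theorem \ref{T1} by letting $R\to\infty$ in situation (E). For part (c) we use the torus and the trivial group $G$. For parts (a) and (b) we use the cylinder.

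In (b), $G$ is the group of rotations about the $x_3$-axis. In (a), the two planes meet in a line, because $\B$ is bounded. When $\omega=0$, the identity \eqref{weak} does not depend on the choice of origin, so we may take this line as the $x_3$-axis. We then let $G$ be the closed group generated by the two reflections.

\subsection{Extension of the normal component}
Let $\mathcal G$ be the Neumann Green function of $Q_1$ defined, up to a constant, by
\[
\int_{Q_1}\nabla\mathcal G\cdot\nabla\phi=\phi(0)-\int\phi\,d\mu_1\qquad\text{for smooth }\phi .
\]
Put $\sigma_R(x)=R^{-2}(\nabla\mathcal G)(x/R)$. Then $|\sigma_R|\le C|x|^{-2}$ and $|\nabla\sigma_R|\le C|x|^{-3}$. The field $\sigma_R$ is solenoidal in $B_{R/2}\setminus\{0\}$, its outward flux through $\partial B_\rho$ is $-1$, and $\sigma_R\cdot n$ is constant on $\Sigma$.

Outside $B_\rho$ we set $a_R=\Phi\sigma_R$. In $D$ we let $a_R$ be a solenoidal field with trace $hn$ on $\Gamma$ and trace $\Phi\sigma_R$ on $\partial B_\rho$. These boundary values have zero total flux, so such a field exists with the usual $H^1$ bound \cite[Chapter III]{G}. After averaging over $G$, the field $a_R$ is invariant and satisfies \eqref{Lam} with $\Lambda=C\|h\|_{1/2,2,\Gamma}$. Every $U\in a_R+X$ satisfies
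\begin{equation}\label{div}
\int_MU\cdot\nabla\phi=\int_\Gamma h\phi-\Phi\langle\phi\rangle\qquad(\phi\in W^{1,3/2}(M)).
\end{equation}

\subsection{Approximating solutions and translational motions}

\begin{proof}[Proof of Theorem \ref{T1}, parts (a) and (c)]
Let $U_R$ be an invariant solution of \eqref{P}, with $a=a_R$ and with $F$ given by \eqref{F}. Define
\[
\xi_R=-\langle U_R\rangle,\qquad v_R=U_R+\xi_R .
\]
Then $\langle v_R\rangle=0$, and on the cylinder $\xi_R$ is parallel to $\es_3$. By Lemma \ref{Lmain}, \eqref{sob} and \eqref{korn},
\begin{equation}\label{unif}
\|\nabla v_R\|_2+\|v_R\|_6+|\xi_R|\le C .
\end{equation}

Let $(\varphi,\fS)\in\mathcal C$ with $\fS$ constant. On the cylinder, assume also that $\fS$ is parallel to $\es_3$. For large $R$, the field $\psi=\varphi-\fS$ belongs to $X$ and equals $-\fS$ on the support of $\mu$. The integral over $\Sigma$ in \eqref{P2} vanishes because $S\es_3=0$ there. Also $\langle v_R\cdot\psi\rangle=-\fS\cdot\langle v_R\rangle=0$. Thus \eqref{div} gives
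\[
\int_M(U_R\cdot\nabla U_R)\cdot\psi=\int_\Gamma hv_R\cdot\psi-\int_M(U_R\cdot\nabla\varphi)\cdot v_R .
\]
Consequently \eqref{P2} is exactly \eqref{weak} for the pair $(v_R,\xi_R)$.

By \eqref{unif}, along a subsequence $\xi_R\to\xi$, while $v_R\to v$ weakly in $H^1$ and strongly in $L^4$ on bounded subsets of $\Omega$. The traces converge in $L^2(\Gamma)$. The limit satisfies $v\in L^6$, $\nabla v\in L^2$, $\nabla\cdot v=0$ and $(v-\xi)\cdot n=h$. It also satisfies \eqref{weak}, with $V=\xi$, for all the test pairs considered. This proves (c).

In case (a), the left side of \eqref{weak} is a $G$-invariant linear functional of the test pair. So it suffices to check \eqref{weak} on invariant pairs. A rigid field that is invariant under both reflections is a constant multiple of $\es_3$, and such pairs have just been treated.
\end{proof}

\subsection{Spinning bodies of revolution}
Assume the hypotheses of (b). The field $e$ is tangent to $\Gamma$ and to $\Sigma$. For $|t|\le\omega_*$, let $F_t$ be the functional \eqref{F} with $g$ replaced by $g+te$.

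\begin{lemma}\label{Lswirl}
Let $U$ be an axisymmetric solution of \eqref{P} with $a=a_R$ and $F=F_t$, and let $\gamma=U\cdot e$. If $t=\omega_*$, then $\gamma\ge0$. If $t=-\omega_*$, then $\gamma\le0$.
\end{lemma}

\begin{proof}
We treat $t=\omega_*$; for the other case, replace $\gamma$ by $-\gamma$. Suppose that $k_*=\operatorname{ess\,sup}(-\gamma)\in(0,\infty]$. Fix $k_0\in(0,k_*)$, and for $k_0<k<k_*$ put $\phi=(-\gamma-k)^+\not\equiv0$. Then $\phi e\in X$, and $1/r\le|U|/k_0$ wherever $\phi>0$. By axisymmetry,
\[
\curl U\cdot\curl(\phi e)=r^{-2}\nabla\gamma\cdot\nabla(r^2\phi),\qquad(\curl U\times U)\cdot e=U\cdot\nabla\gamma,\qquad\langle\nabla_\tau h,\phi e\rangle_\Gamma=0 .
\]
Moreover, $\es_\theta$ is an eigenvector of $A$, with eigenvalue $A_\theta\ge0$. Testing \eqref{P} with $\phi e$ gives
\[
\int_M\Big[\nabla\gamma\cdot\nabla\phi+\phi\Big(\frac2r\es_r+U\Big)\cdot\nabla\gamma\Big]+\int_\Gamma A_\theta\gamma\phi=\alpha\int_\Gamma(g\cdot e+\omega_*r^2)\phi\ge0 .
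\]
We have $\gamma\phi\le0$. Also $\nabla\phi=-\nabla\gamma$ on $E_k=\{k<-\gamma<k_*\}$, and $\nabla\phi=0$ almost everywhere outside $E_k$. It follows that
\[
\|\nabla\phi\|_2^2\le(1+2/k_0)\|U\|_{3,E_k}\|\nabla\phi\|_2\|\phi\|_6 .
\]
The set $\{\gamma\ge-k_0\}$ has positive measure, since $U\in L^6(M)$ and $1/r\notin L^6(M)$. As $\phi$ vanishes on this set, $\|\phi\|_6\le C\|\nabla\phi\|_2$ with $C$ independent of $k$. Hence $\|U\|_{3,E_k}$ is bounded away from zero. This is impossible, because $|E_k|\to0$ as $k\to k_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, part (b)]
Apply Lemma \ref{Lex} to the family $F_t$, $|t|\le\omega_*$. By Lemma \ref{Lswirl}, the connected set of solutions contains a pair $(t_R,U_R)$ with $\langle U_R\cdot e\rangle=0$.

Test \eqref{P2}, in which $g$ is replaced by $g+t_Re$, with $\psi=e$. We have $\D(e)=0$ and $(U_R\cdot\nabla U_R)\cdot e=U_R\cdot\nabla(U_R\cdot e)$. The integral over $\Sigma$ is a multiple of $\langle U_R\cdot e\rangle$, and so is the last term of \eqref{div}. What remains is
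\begin{equation}\label{torque}
\int_\Gamma\big[\alpha(U_R-t_Re-g)+hU_R\big]\cdot e=0 .
\end{equation}

The family $\{F_t\}$ is compact, so \eqref{unif} holds. We pass to the limit as in the previous proof, with $t_R\to t$, and set $V=\xi+te$. Then $(v-V)\cdot n=h$. The gyroscopic terms in \eqref{weak} vanish, because $\xi$ and $\omega=t\es_3$ are parallel and $\es_3$ is an eigenvector of $J_0$. The volume terms containing $t$ add up to
\[
t\int_\Omega\big[(e\cdot\nabla\varphi)\cdot v+(\es_3\times v)\cdot\varphi\big]=-t\int_\Omega(e\cdot\nabla v-\es_3\times v)\cdot\varphi=0,
\]
since $v$ is axisymmetric. Thus $(v,V)$ satisfies \eqref{weak} whenever $\fS$ is a constant multiple of $\es_3$.

Since $\xi\cdot e=0$, the limit of \eqref{torque} is \eqref{weak} for the test pair $(0,e)$. Every $G$-invariant test pair is a linear combination of pairs of these two types. Averaging over $G$ completes the proof.
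\end{proof}

\section{Bodies without symmetry}\label{S6}

In this section $\alpha>0$ is arbitrary, and constants depend only on $\B$ and $\min\{\alpha,1\}$ unless stated otherwise. For $(u,V)\in\mathcal C$ with $V=\xi+\omega\times x$, we have
\begin{equation}\label{korn2}
\|\nabla u\|_2+\|u\|_6+|\xi|+|\omega|\le C\|(u,V)\|_{\mathcal C};
\end{equation}
compare \cite[Lemma 4.1]{NRS1}. To see this, note that by Korn's inequality in $D$, the field $u$ differs from a rigid field by at most $C\|\D(u)\|_2$ in $H^1(D)$. Extending the difference into $\B$ gives an extension $\tilde u\in H^1(\R^3)^3$ of $u$ with $\|\D(\tilde u)\|_{2,\R^3}\le C\|\D(u)\|_2$. The inequalities of Korn and Sobolev in $\R^3$ then bound $\nabla u$ and $u$. Finally, $\|V\|_{2,\Gamma}\le\|u\|_{2,\Gamma}+\|u-V\|_{2,\Gamma}$, and $\|\cdot\|_{2,\Gamma}$ is a norm on $\mathcal R$.

The following extension combines the flux carrier used in \cite{NRS1} with Hopf's cut-off \cite{Ho}. We stop the cut-off at a distance from $\Gamma$ comparable to the slip length $1/\alpha$.

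\begin{lemma}\label{Lext}
Let $h_1,h_2\in H^{1/2}(\Gamma)$ with $\int_\Gamma h_2=0$, and let $L$ be as in Theorem \ref{T2}. There is a solenoidal $a\in H^1(\Omega)^3$ with $a\cdot n=h_1+h_2$ and $\|a\|_{1,2}\le C(\B,\alpha)L$ such that, for all $(u,V)\in\mathcal C$,
\[
\Big|\int_\Omega\big(\curl u\times(u-V)\big)\cdot a\Big|\le C\Big(\|h_1\|_{2,\Gamma}+\frac{\|h_2\|_{1/2,2,\Gamma}}{\log(2+\alpha)}\Big)\|(u,V)\|_{\mathcal C}^2 .
\]
\end{lemma}

\begin{proof}
Put $W=u-V$ and $\zeta=\curl u$, and normalize $\|(u,V)\|_{\mathcal C}=1$. We take $a=\Phi\sigma+a_1+a_2$, with the three fields defined below.

Let $x_0$ be an interior point of $\B$, let $y=x-x_0$, and let $\sigma=-y/(4\pi|y|^3)$. Then $\int_\Gamma\sigma\cdot n=1$. Write $V=\xi'+\omega\times y$. Since $\sigma\in L^2\cap L^3$, \eqref{korn2} bounds $\int_\Omega(\zeta\times(u-\xi'))\cdot\sigma$. For the rotation, observe that $(\omega\times y)\times\sigma=\nabla q$ with $q=\omega\cdot y/(4\pi|y|)$. Therefore
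\[
\int_\Omega\big(\zeta\times(\omega\times y)\big)\cdot\sigma=\int_\Gamma(n\times u)\cdot\nabla q,
\]
which is bounded as well. So $\Phi\sigma$ contributes at most $C|\Phi|\le C\|h_1\|_{2,\Gamma}$.

Let $a_1$ be the gradient of the decaying harmonic function in $\Omega$ with Neumann datum $h_1-\Phi\sigma\cdot n$. Then $\|a_1\|_{1,2}\le CL$. A harmonic function with Neumann datum in $L^2(\Gamma)$ belongs to $H^{3/2}(D)$, with the corresponding bound \cite{JK}. The datum has mean zero, so $|a_1|\le C\|h_1\|_{2,\Gamma}|x|^{-3}$ outside $B_\rho$. Since $H^{1/2}(D)\subset L^3(D)$, we get
\[
\|a_1\|_3+\|(1+|x|)a_1\|_2\le C\|h_1\|_{2,\Gamma}.
\]
By \eqref{korn2}, $a_1$ also contributes at most $C\|h_1\|_{2,\Gamma}$.

Since $h_2$ has mean zero, $h_2n$ has a compactly supported solenoidal extension in $H^1(\R^3)^3$. Its Biot--Savart potential $\Psi$ satisfies $\curl\Psi\cdot n=h_2$ on $\Gamma$ and $\|\Psi\|_{2,2,D}\le C\|h_2\|_{1/2,2,\Gamma}$. Let $d$ be the distance to $\Gamma$. Choose $d_0<1$ so that $\{d<2d_0\}$ is a tubular neighbourhood of $\Gamma$ contained in $B_\rho$. Let $\Theta$ be smooth, with $\Theta=0$ on $(-\infty,1/2]$ and $\Theta=1$ on $[1,\infty)$. Set
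\[
\delta=\frac{d_0^2}{2+\alpha},\qquad a_2=\curl\Big(\Theta\Big(\frac{\log d}{\log\delta}\Big)\Psi\Big).
\]
Then $a_2\cdot n=h_2$, and $\|a_2\|_{1,2}\le C(\B,\alpha)L$. Hardy's inequality along the normals, applied to $W$ minus its boundary value, gives
\[
\int_{\{\delta<d<d_0\}}\frac{|W|^2}{d^2}\le C\|\nabla W\|_{2,D}^2+\frac C\delta\|W\|_{2,\Gamma}^2\le C\Big(1+\frac1{\alpha\delta}\Big)\le C .
\]
The field $a_2$ is supported in $\{d\le\sqrt\delta\}$, a set of measure at most $C\sqrt\delta$. Hence
\[
\big\||W||a_2|\big\|_2\le\frac{C\|\Psi\|_{\infty,D}}{|\log\delta|}+C\delta^{1/12}\|W\|_{6,D}\|\nabla\Psi\|_{6,D}\le\frac{C\|h_2\|_{1/2,2,\Gamma}}{\log(2+\alpha)} .
\]
Together with $\|\zeta\|_2\le C$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $a$ be given by Lemma \ref{Lext}. For $(u,V)\in\mathcal C$, put $v=u+a$ and $W=u-V$. Integration by parts gives
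\begin{gather*}
\int_\Omega[(W+a)\cdot\nabla u]\cdot u=\frac12\int_\Gamma h|u|^2,\\
\int_\Omega(W\cdot\nabla u)\cdot a=\int_\Omega(\curl u\times W)\cdot a+\int_\Gamma h\Big(\frac{|u|^2}2-V\cdot u\Big)+\int_\Omega(\omega\times a)\cdot u .
\end{gather*}
Hence the left side of \eqref{weak}, tested with $(u,V)$, equals
\[
\|(u,V)\|_{\mathcal C}^2-\int_\Omega(\curl u\times W)\cdot a+\ell(u,V),
\]
where
\[
\ell(u,V)=2\int_\Omega\D(a):\D(u)-\int_\Omega(a\cdot\nabla u)\cdot a+\int_\Gamma[\alpha(a-g)+ha]\cdot W .
\]
The linear functional $\ell$ has norm $\|\ell\|\le C(\B,\alpha)(L+L^2+\|g\|_{2,\Gamma})$. If $c$ in \eqref{small} is small enough, Lemma \ref{Lext} bounds the middle term by $\frac12\|(u,V)\|_{\mathcal C}^2$. By Brouwer's theorem, the Galerkin equations in any finite-dimensional subspace of $\mathcal C$ have a solution of norm at most $2\|\ell\|$.

Choose increasing finite-dimensional subspaces whose union contains, for each integer $j$, an $H^1\times\mathcal R$-dense subset of the test pairs supported in $\overline{B_j}$. By \eqref{korn2} and local compactness, a subsequence of the Galerkin solutions converges to a weak solution. The limit satisfies the stated bound.
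\end{proof}

\section{Obstructions to the classical estimates}\label{S7}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
We use a steady Euler flow whose head pressure is not constant on $\Gamma$; the existence of such flows in three dimensions was noted in \cite{GY}. Let $\B$ be a spool, obtained from
\[
\{r\le4,\ 1\le|x_3|\le2\}\cup\{r\le1,\ |x_3|\le2\}
\]
by rounding the edges slightly. Let $Z=\Omega\cap\{r<3,\ |x_3|<1\}$, and let $\beta\in C_0^\infty(2,3)$ be nonzero. In $Z$ put
\[
u=\beta(r)\es_\theta,\qquad H=-\int_r^3\beta(s)\Big(\beta'(s)+\frac{\beta(s)}s\Big)ds,
\]
and extend both by zero to $\Omega$. They are smooth on $\overline\Omega$, we have $(u,0)\in\mathcal C$, and $\curl u\times u=-\nabla H$.

The function $H$ is negative on the axle and vanishes on the outer faces, so it is not constant on $\Gamma$. Let $h$ be $H|_\Gamma$ minus its mean value. For every solenoidal $a$ with $a\cdot n=h$,
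\[
\int_\Omega(\curl u\times u)\cdot a=-\int_\Gamma Hh=-\|h\|_{2,\Gamma}^2\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Let $a_0=\frac32\nabla(3x_3^2-|x|^2)$. This field is solenoidal and irrotational, and $a_0\cdot e=0$. Its normal trace is $h_0=3(3x_3^2-1)$, and
\[
\int_\Gamma(1+h_0)r^2=4\pi\Big(\frac23-\frac45\Big)<0 .
\]
Let $Y$ be the space of axisymmetric solenoidal $H^1$ fields that are tangent to $\Gamma$ and orthogonal to $e$ in $L^2$. It contains no nonzero rigid field, so $\|\D(w)\|_2$ is equivalent to $\|w\|_{1,2}$ on $Y$.

Fix $N\ge1$. For $w\in Y$ and $s\in[0,1]$, put $z=Ne+w$ and $U=s\alpha a_0+z$, and define
\[
P(\psi)=2\int_M\D(U):\D(\psi)+\alpha\int_\Gamma U\cdot\psi+\int_M(\curl U\times U)\cdot\psi .
\]
Since $z$ is solenoidal and tangent to $\Gamma$,
\[
\int_M(\curl z\times z)\cdot w=-N\int_M(\curl z\times z)\cdot e=-N\int_Mz\cdot\nabla(z\cdot e)=0 .
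\]
Therefore, for $\alpha\le1$ and with absolute constants,
\[
P(w)\ge c\|w\|_{1,2}^2-C\alpha(N+\|w\|_{1,2})\|w\|_{1,2}.
\]
So there is an absolute constant $C_1$ such that, for small $\alpha$, we have $P(w)>0$ when $\|w\|_{1,2}=C_1\alpha N$. On the other hand,
\[
P(e)=\alpha\int_\Gamma(1+sh_0)(Nr^2+w\cdot e).
\]
If $\|w\|_{1,2}\le C_1\alpha N$ and $\alpha$ is small, independently of $N$, this is positive at $s=0$ and negative at $s=1$.

Let $Y_k$ be a finite-dimensional subspace of $Y$. The vector field $(w,s)\mapsto(P|_{Y_k},-P(e))$ points strictly outward on the boundary of $\{w\in Y_k\mid\|w\|_{1,2}\le C_1\alpha N\}\times[0,1]$. By Brouwer's theorem it has a zero. Letting $Y_k$ exhaust $Y$, we obtain $s\in[0,1]$ and $w\in Y$ such that $P$ vanishes on $Y$ and on $e$.

By averaging over rotations, $U$ is a weak solution of \eqref{bdd} with $h=s\alpha h_0$. Finally, $\|U\|_2\ge N\|e\|_2-\|a_0\|_2$, and $N$ is arbitrary.
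\end{proof}

\begin{remark}\label{hamel}\rm
The factor $2$ in the condition $\alpha\ge2\kappa$ of Lemma \ref{Lmain} cannot be lowered. This follows by varying the parameters in the planar example of Korobkov and Ren reported in \cite{GY}. Let $M=\{1/2<r<1\}\times(\R/\mathbb Z)$, for which $\kappa=1$, and let $0<\alpha<2$. For every $t\in\R$, the Hamel flow
\[
v=-\frac kr\es_r+t\,\frac{\gamma(r)}r\es_\theta,\qquad\gamma(r)=1-(2-\alpha)\int_r^1s^{1-k}\,ds,
\]
solves the Navier--Stokes equations and satisfies the Navier condition with $g=0$ on $\{r=1\}$. On $\{r=1/2\}$ that condition reads $(\alpha+4)\gamma(1/2)-\gamma'(1/2)=0$. The left side tends to $\alpha+4$ as $k\to-\infty$ and to $-\infty$ as $k\to+\infty$, so it vanishes for some $k$. For this $k$, a single set of data has an unbounded line of solutions.
\end{remark}

\end{document}
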